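\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\XX}{\mathcal X}
\newcommand{\CC}{\mathcal{CC}}
\newcommand{\bG}{\mathbf G}
\newcommand{\bL}{\mathbf L}
\newcommand{\bP}{\mathbf P}
\newcommand{\bB}{\mathbf B}
\newcommand{\bU}{\mathbf U}
\newcommand{\cs}{\mathrm{cs}}
\newcommand{\cb}{\mathrm{cb}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Non-Abelian expansion of congruence KMS complexes,\\ uniformly in the root system and the field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Oppenheim and Valentiner-Branth proved that congruence KMS complexes of classical type are $1$-coboundary expanders with non-Abelian coefficients, provided that the field has odd characteristic and is large with respect to the rank. We remove the restrictions on the type and on the characteristic, and the requirement that the field be large. For every irreducible root system of rank at least three, every finite field with at least five elements, and every coefficient group with no element of order equal to the characteristic, the coboundary expansion is bounded below by one absolute constant. The conditions on the rank and on the coefficient group are both necessary.
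\end{abstract}

\section{Introduction}

The first cohomology of a simplicial complex makes sense with coefficients in any group $\Lambda$. A complex is a $1$-coboundary expander over $\Lambda$ if this cohomology vanishes robustly: a labelling of the edges which multiplies to the identity around most triangles is close to a coboundary. Bounded degree families with this property underlie recent agreement tests and PCPs. They have been obtained from quotients of symplectic buildings \cite{BLM,DDL} and from coset complexes over $\mathrm{SL}_{n+1}(\F_p[t])$ \cite{KOW}. For $\F_2$ coefficients, a construction in every dimension appears in \cite{OAI}.

Another source is the congruence KMS complexes of Grave de Peralta and Valentiner-Branth \cite{GV}. Given an irreducible root system $\Phi$ of rank $n$, a finite field $K$ of characteristic $p$ with $|K|\ge5$, and an irreducible $f\in K[t]$ of degree at least $2$, their construction gives an $n$-dimensional complex $X(\Phi,K,f)$ whose degree does not depend on $f$. Oppenheim and Valentiner-Branth \cite{OV} showed that these are $1$-coboundary expanders over every group with no element of order $p$, when $\Phi$ is classical, $n\geq3$, $p\ne2$ and $|K|$ is large. Their proof needs $|K|$ to be exponential in $n$, and their constant depends on $n$.

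Bounds independent of the rank are known in type $A$. Dikstein, Oppenheim and Valentiner-Branth \cite{DOV} obtained them, for the stronger notion of swap coboundary expansion over $\mathrm{Sym}(m)$ with $m<p$, when both $n$ and $|K|$ are sufficiently large. O'Donnell and Singer \cite{OS} proved related bounds for the Kaufman--Oppenheim complexes.

Our main result covers every congruence KMS complex of rank at least three, with one constant.

\begin{theorem}\label{main}
There is an absolute constant $\varepsilon>0$ with the following property. Let $\Phi$ be an irreducible root system of rank $n\ge3$, let $K$ be a finite field of characteristic $p$ with $|K|\ge5$, and let $f\in K[t]$ be irreducible of degree at least $2$. If the group $\Lambda$ has no element of order $p$, then $X(\Phi,K,f)$ is a $(\Lambda,\varepsilon)$ $1$-coboundary expander.
\end{theorem}

The types $E_6,E_7,E_8,F_4$ and the characteristic $2$ are included. We do not compute $\varepsilon$, since finitely many pairs $(\Phi,K)$ are treated by a compactness argument. As in \cite{OV}, the theorem combines a vanishing result with a cosystolic expansion result.

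\subsection{Vanishing of the first cohomology}

\begin{theorem}\label{van}
Let $X=X(\Phi,K,f)$ with $|K|\ge5$.
\begin{enumerate}
\item If $n\ge3$, then $H^1(X,\Lambda)$ is trivial if and only if $\Lambda$ has no element of order $p$.
\item If $n=2$, there is a torsion-free group $\Lambda$ such that $H^1(X,\Lambda)$ is non-trivial for every $f$.
\end{enumerate}
\end{theorem}

The vanishing in (i) is due to \cite{OV} for odd $p$, and our proof is a variant of theirs. The remaining assertions show that the hypotheses on $\Lambda$ and $n$ in Theorem \ref{main} cannot be dropped. We do not settle the case of finite $\Lambda$ in rank two, and we do not treat fields with at most four elements.

\subsection{Non-Abelian cosystolic expansion}

Most of the paper is devoted to the following theorem. It allows every coefficient group and every KMS complex of the given affine type (Section \ref{kms}).

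\begin{theorem}\label{cos}
There is an absolute constant $\varepsilon>0$ such that $h^1_{\cs}(X,\Lambda)\ge\varepsilon$ for every group $\Lambda$ and every KMS complex $X$ associated with $(\Phi,K)$, whenever $n\ge3$ and $|K|\ge5$.
\end{theorem}

The local-to-global theorems of \cite{KKL,EK,DD} require links with strong spectral expansion and with coboundary expansion. We adapt the proof of Dikstein and Dinur \cite{DD} so that the links need only mix small sets, and need only be coboundary expanders up to an additive error. If $n$ or $|K|$ is large, this criterion applies to $X$ itself. The additive error lets us work with generic configurations, so we do not need the sphericity of opposite complexes that is used in \cite{OV}.

If $n$ and $|K|$ are both small, the links of $X$ do not mix well enough. We then apply the criterion to a dilation of the Bruhat--Tits building, whose links are flag complexes over $K[\pi]/(\pi^R)$. In type $A$ this is essentially the geodesic power of Kaufman and Parzanchevski \cite{KP}; the rings $K[\pi]/(\pi^R)$ are also used in Lafforgue's proof of strong property (T) \cite{Laf}. Our lattice is not cocompact, so the passage back to $X$ gives only a qualitative statement. Property (T) turns it into a linear bound, in the spirit of the local rigidity of cocycles \cite{Fur}.

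\subsection{$A_n$ congruence KMS complexes}

In type $A_n$, the complex is a coset complex of $\mathrm{SL}_{n+1}(K[t]/(f))$. Consider the $n+1$ groups of elementary matrices $e_{i,i+1}(K)$, $1\le i\le n$, and $e_{n+1,1}(Kt)$. The vertices are the cosets of the subgroups generated by all but one of these groups. Each vertex lies in $|K|^{n(n+1)/2}$ chambers. For a fixed finite $\Lambda$, Theorem \ref{main} lets us use the same field in all dimensions. The degree is then $2^{O(n^2)}$, whereas the hypothesis of \cite{OV} forces degree $2^{\Omega(n^3)}$.

\subsection{Organization}

Section \ref{pre} fixes notation and Section \ref{secvan} proves Theorem \ref{van}. Section \ref{secl2g} contains the local-to-global criterion, and Section \ref{seclinks} the estimates for links. Section \ref{secfixed} treats a fixed pair $(\Phi,K)$. Theorems \ref{cos} and \ref{main} are deduced in Section \ref{secend}.

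\section{Preliminaries}\label{pre}

\subsection{High-dimensional expanders}

Our complexes are pure, and each chamber has exactly one vertex of each type. In Sections \ref{secl2g}, \ref{rings} and \ref{secfixed} we allow several simplices to have the same vertices. The link of $\sigma$ is then the complex whose simplices correspond to those containing $\sigma$.

A random $k$-simplex of a finite complex is a uniformly random $k$-face of a uniformly random chamber. The \emph{weight} $w$ of a set of $k$-simplices is its probability. For a random chamber we write $x_i$ for its vertex of type $i$ and $x_T$ for its face of type $T$. Norms of real functions are $L^2$-norms.

A \emph{$1$-cochain} is a function $\phi$ from oriented edges to $\Lambda$ with $\phi(v,u)=\phi(u,v)^{-1}$. A triangle $uvz$ is \emph{violated} if $\phi(u,v)\phi(v,z)\phi(z,u)\ne1$, and $\|d\phi\|$ is the weight of the violated triangles. The set $Z^1$ of cocycles consists of the cochains with $\|d\phi\|=0$. The set $B^1$ of coboundaries consists of the cochains $ds(u,v)=s(u)s(v)^{-1}$. The distance between two cochains is the weight of the edges on which they differ. A \emph{gauge change} replaces $\phi(u,v)$ by $s(u)^{-1}\phi(u,v)s(v)$. It preserves $\|d\phi\|$ and the distances to $Z^1$ and $B^1$. Put
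\[
h^1_{\cs}(X,\Lambda)=\inf_{\phi\notin Z^1}\frac{\|d\phi\|}{\dist(\phi,Z^1)},\qquad
h^1_{\cb}(X,\Lambda)=\inf_{\phi\notin B^1}\frac{\|d\phi\|}{\dist(\phi,B^1)}.
\]
The two agree when $H^1(X,\Lambda)$ is trivial, that is, when $Z^1=B^1$.

We use three properties of a complex.
\begin{itemize}
\item $\mathrm E_0(C)$: every function $s$ on the vertices, with values in any set, is constant outside a set of weight at most $C\Pr_{uv}[s(u)\ne s(v)]$.
\item $\mathrm E_1(C,\eta)$: $\dist(\phi,B^1)\le C\|d\phi\|+\eta$ for every $\Lambda$ and every $1$-cochain $\phi$.
\item $\mathrm M_k(\delta,M)$: if $x$ is a random vertex of a random $(k+1)$-simplex and $\tau$ is the opposite face, then for all non-negative functions $a$ on vertices and $b$ on $k$-simplices,
\begin{equation}\label{mix}
\E[a(x)b(\tau)]\le\delta\|a\|\|b\|+M\,\E a\,\E b.
\end{equation}
\end{itemize}
Property $\mathrm E_0(C)$ gives $h^0_{\cb}\ge1/C$ for all $\Lambda$. A \emph{$(\Lambda,\varepsilon)$ $1$-coboundary expander} is a complex with $h^0_{\cb},h^1_{\cb}\ge\varepsilon$.

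Let $k\le2$, and suppose that \eqref{mix} holds for $(x_i,x_T)$ for each fixed $T$ of size $k+1$ and each $i\notin T$. Then $\mathrm M_k(\delta,4M)$ holds. This follows by averaging and Cauchy--Schwarz, since independent random $i$ and $T$ satisfy $i\notin T$ with probability at least $1/4$.

\subsection{Kac--Moody--Steinberg groups and complexes}\label{kms}

Let $K=\F_q$ with $q\ge5$. Let $\Phi$ be irreducible of rank $n\ge2$, with simple roots $\alpha_1,\dots,\alpha_n$ and highest root $\theta$. Let $\bG$ be the simply connected Chevalley group of type $\Phi$, with root elements $x_\alpha(\cdot)$ and positive unipotent subgroup $\bU$. Put $I=\{0,\dots,n\}$ and
\[
\Gamma=\{g\in\bG(K[t]):g(0)\in\bU(K)\},\qquad U_0=x_{-\theta}(Kt),\qquad U_i=x_{\alpha_i}(K)\quad(i\ge1).
\]
For $J\subsetneq I$ let $U_J=\langle U_j:j\in J\rangle$. The coset complex $\CC(G;(H_i))$ has vertex set $\bigsqcup G/H_i$, and its simplices are the families of cosets with a common element. We use two known facts.

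\begin{itemize}
\item[(K1)] $U_J$ is the product, uniquely and in any order, of the groups $x_\alpha(Kt^m)$, where $(\alpha,m)$ runs over the positive affine real roots supported on $J$. The complex $\CC(U_J;(U_{J\setminus j})_{j\in J})$ is the \emph{opposite complex} of type $J$: it consists of the chambers opposite a fixed chamber in the spherical building of type $J$ over $K$, and their faces. See \cite[Section 3]{GV} and \cite{Abr}.
\item[(K2)] The $U_i$ generate $\Gamma$. If $n\ge3$, then $\Gamma$ is the amalgam of the $U_J$. Indeed, for a $3$-spherical Cartan matrix and $q\ge5$ this amalgam is the positive unipotent subgroup of the Kac--Moody group \cite[Proposition 3.8]{GV}, and here that subgroup is $\Gamma$ \cite[Theorem 7.90]{Mar}.
\end{itemize}
Thus $Y=\CC(\Gamma;(U_{I\setminus i})_{i\in I})$ is connected, and it is simply connected when $n\geq3$ \cite[II.12.20]{BH}.

Let $N$ be a normal subgroup of finite index in $\Gamma$, and use bars for images in $\bar\Gamma=\Gamma/N$. Suppose that
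\begin{equation}\label{ip}
U_J\to\bar U_J\ \text{is injective and}\ \bar U_J\cap\bar U_{J'}=\bar U_{J\cap J'}\qquad(J,J'\subsetneq I).
\end{equation}
Then $X=\CC(\bar\Gamma;(\bar U_{I\setminus i}))=N\backslash Y$ is a \emph{KMS complex associated with $(\Phi,K)$}. The map $Y\to X$ is a covering, and the links of non-empty simplices are opposite complexes. The congruence KMS complex $X(\Phi,K,f)$ is obtained from the kernel $N_f$ of $\Gamma\to\bG(K_f)$, where $K_f=K[t]/(f)$.

\section{Vanishing of first cohomology}\label{secvan}

Every element of $K_f$ has a representative in $tK[t]$, so $\Gamma\to\bG(K_f)$ is onto. We first check that the construction works in every characteristic.

\begin{lemma}
The subgroup $N_f$ satisfies \eqref{ip}.
\end{lemma}

\begin{proof}
Suppose that $(\alpha,m)$ is a positive affine root supported on $J$ and $(\alpha,m')$ is one supported on $J'$. Their difference is $m-m'$ times the null root, all of whose coefficients are positive. A coefficient outside $J$ gives $m\le m'$, and one outside $J'$ gives $m\ge m'$. So $m=m'$, and the root is supported on $J\cap J'$.

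Now order the products in (K1) by a fixed order on $\Phi$ with the negative roots first. Root coordinates on $\bU^-(K_f)\bU(K_f)$ are unique, and $t\ne0$ in $K_f$. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{van}]
The set $H^1(X,\Lambda)$ is trivial exactly when every homomorphism $\pi_1(X)\to\Lambda$ is trivial.

(i) Here $\pi_1(X)=N_f$. Let $D\le N_f$ be the normal closure in $\Gamma$ of the root elements that lie in $N_f$. For $\bar c\in K_f$, choose a representative $c\in tK[t]$ and let $y_\alpha(\bar c)$ be the class of $x_\alpha(c)$ in $\Gamma/D$. These classes are well defined and satisfy Steinberg's additivity and commutator relations. They generate $\Gamma/D$ by (K2). Over a finite field these relations present $\bG(K_f)$ \cite[Theorem 9]{St}. We get a surjection $\bG(K_f)\to\Gamma/D$ whose composition with $\Gamma/D\to\bG(K_f)$ is the identity. Hence $N_f=D$ is generated by elements of order $p$. It therefore has no non-trivial homomorphism to a group without such elements.

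Conversely, the image of $\Gamma$ modulo $t^k$ is a finite $p$-group for every $k$. So $N_f$ is non-trivial and residually $p$, and it maps onto $\mathbb Z/p$.

(ii) Give each triangle of $X$ the shape of the Euclidean alcove. The vertex links are subgraphs of the corresponding generalized polygons, so they contain no cycle shorter than $2\pi$. Thus $X$ is non-positively curved and $\pi_1(X)$ is torsion-free \cite[II.5.6, II.4.13]{BH}. This group is infinite, because $Y$ is an infinite connected cover of $X$. Take for $\Lambda$ the direct sum of these groups over all $f$.
\end{proof}

\section{A local-to-global criterion}\label{secl2g}

Let a locally compact group $G$ act on a complex $\XX$ of dimension at least $3$. Assume that it preserves types, is transitive on chambers, and has compact open stabilizers of simplices. Let $N$ be a lattice in $G$. The invariant probability measure on $N\backslash G$ defines a random chamber modulo $N$. This gives weights to $N$-invariant sets and expectations to $N$-invariant functions. Every orbit has positive weight, and conditioning on a face gives the usual distribution on its finite link.

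The finite stabilizers $N_\sigma$ may be non-trivial, so we replace cochains by connections. A \emph{connection} $\nabla$ consists of a right $\Lambda$-torsor $\mathcal E_v$ for every vertex, isomorphisms $\nabla_{uv}=\nabla_{vu}^{-1}\colon\mathcal E_v\to\mathcal E_u$ for \emph{some} edges, and a compatible action of $N$ on these data. A triangle is \emph{good} if $\nabla$ is defined on its edges and its holonomy is trivial, and \emph{bad} otherwise. The \emph{error} of $\nabla$ is the weight of the bad triangles, and $\nabla$ is \emph{flat} if there are none. Two connections \emph{agree} on an edge if they have the same two torsors and the same isomorphism there.

\begin{theorem}\label{l2g}
For every $C\ge1$ and every function $M\colon(0,1]\to[1,\infty)$ there is $\eta=\eta(C,M)>0$ with the following property. Suppose that
\begin{enumerate}
\item the links of vertices and edges satisfy $\mathrm E_0(C)$, and the links of vertices satisfy $\mathrm E_1(C,\eta)$;
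\item for all $\delta\in[\eta,1]$, the links of edges satisfy $\mathrm M_0(\delta,M(\delta))$, the links of vertices satisfy $\mathrm M_1(\delta,M(\delta))$, and $\XX$ satisfies $\mathrm M_2(\delta,M(\delta))$ for $N$-invariant functions.
\end{enumerate}
Then every connection of error $\epsilon_0\le\eta$ agrees with a flat connection outside a set of edges of weight at most $\epsilon_0/\eta$. In particular, if $\XX$ is finite and $N=1$, then $h^1_{\cs}(\XX,\Lambda)\ge\eta$.
\end{theorem}

\begin{proof}
The scheme is that of \cite{DD}. Put
\[
C'=18C^2,\quad c_1=\frac1{6M(1/6)},\quad\delta_1=\frac{c_1}{16C},\quad c_0=\frac{c_1}{8CM(\delta_1)},\quad\delta_0=\frac{c_0}{4C'},\quad\eta=\frac{\delta_0}{M(\delta_0)}.
\]
Let $h$ be the indicator of the bad triangles. Let $h_1(e)$ and $h_0(v)$ be its conditional expectations given an edge $e$ or a vertex $v$.

\emph{Local corrections.} A \emph{move} at an edge redefines $\nabla$ on the orbit of that edge. A move at a vertex redefines the torsors on its orbit and the isomorphisms on the incident edges. A move at $\sigma$ is \emph{admissible} if it lowers $h_1(\sigma)$, respectively $h_0(\sigma)$, by at least $\eta$. It then lowers the error by at least $3\eta w(N\sigma)$, and it changes edges of weight at most $2w(N\sigma)$.

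Inspect each orbit infinitely often, making an admissible move whenever there is one. Each orbit is moved only finitely often, so the connections converge. The limit has error $\epsilon\le\epsilon_0$ and admits no admissible move. It agrees with the initial connection outside weight $\epsilon_0/\eta$. We show that $\epsilon=0$.

\emph{Edges.} For an edge $e=uv$, let $\beta(e)$ be the probability, over edges $zz'$ of its link, that $uzz'$ or $vzz'$ is bad. Label a vertex $z$ of the link by $\nabla_{uz}\nabla_{zv}$, or by a symbol of its own if this is undefined. The labels of $z$ and $z'$ agree when both triangles are good. If $C\beta(e)<1/2$, then by $\mathrm E_0(C)$ one label occurs outside weight $C\beta(e)$. This label is an isomorphism, and it is $N_e$-equivariant since it is the majority label. So it defines a move. In all cases,
\begin{equation}\label{edge}
h_1(e)\le\eta+2C\beta(e).
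\end{equation}

\emph{Vertices.} Let $\beta(v)$ be the weight of the bad triangles in the link of $v$, and put $\rho=(C+1)\beta(v)+\eta$. The undefined edges of the link have weight at most $\beta(v)$. Fill them in arbitrarily and apply $\mathrm E_1(C,\eta)$. This gives a section $s(u)\in\mathcal E_u$ over the link which is parallel outside a set of edges of weight $\rho$.

Assume $6C\rho<1$. For $g\in N_v$, the ratio of $gs$ and $s$ is constant along the edges on which both are parallel. So $gs=s\chi(g)$ outside weight $2C\rho$, for some $\chi(g)\in\Lambda$. Since $6C\rho<1$, the map $\chi$ is a homomorphism. Let $s'(u)$ be the strict majority value of $(gs)(u)\chi(g)^{-1}$ over $g\in N_v$, when there is one. Then $gs'=s'\chi(g)$, and $s'=s$ outside weight $4C\rho$ by Markov's inequality.

Take $\mathcal E_v=\Lambda$, with $N_v$ acting through $\chi$, and $\nabla_{uv}(\lambda)=s'(u)\lambda$. After this move, $h_0(v)$ would be at most $\rho+8C\rho\le9C\rho$. Hence $h_0(v)\le\eta+9C\rho$, which is also trivially true if $6C\rho\ge1$. Therefore
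\begin{equation}\label{vertex}
h_0(v)\le C'(\beta(v)+\eta).
\end{equation}

\emph{Conclusion.} Let $uvzz'$ be a random ordered tetrahedron. If one of its faces is bad, then so is another. By symmetry and $\mathrm M_0$,
\[
\epsilon\le3\,\E[h(uvz)h(uvz')]\le\epsilon/2+3M(1/6)\,\E h_1^2,
\]
so $\E h_1^2\ge c_1\epsilon$. Next use \eqref{edge}, and apply $\mathrm M_1$ in the link of $u$. There both $h_1(u\,\cdot)$ and $h(u\,\cdot)$ have mean $h_0(u)$ and squared norm at most $h_0(u)$. We obtain
\[
c_1\epsilon\le\eta\epsilon+4C\,\E[h_1(uv)h(uzz')]\le\eta\epsilon+4C\delta_1\epsilon+4CM(\delta_1)\,\E h_0^2,
\]
so $\E h_0^2\ge c_0\epsilon$. Finally, by \eqref{vertex}, $\mathrm M_2$ and $\epsilon\le\eta$,
\[
c_0\epsilon\le C'\eta\epsilon+C'\,\E[h_0(u)h(vzz')]\le C'\bigl(\eta+\delta_0+M(\delta_0)\epsilon\bigr)\epsilon\le\tfrac34c_0\epsilon.
\]
Thus $\epsilon=0$. For the last assertion, trivialize the torsors and note that distances are at most $1$.
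\end{proof}

\section{Expansion of links}\label{seclinks}

\subsection{Spectral estimates}

Put $\gamma=1-2/\sqrt q$, so that $\gamma>1/10$. The angle argument below goes back to \cite{DJ,Kas}. Deducing weak correlations from a Poincar\'e inequality is an idea from \cite{AJKPV}.

\begin{lemma}\label{spec}
Let $X$ be a KMS complex associated with $(\Phi,K)$, with $n\geq3$. Let $L$ be $X$ itself or a link in $X$, with $m\ge2$ types.
\begin{enumerate}
\item Let $s$ be a function on the vertices of $L$, let $i\ne j$ be types, and let $\lambda_i$ be a most likely value of $s(x_i)$. Then $\Pr[s(x_i)\ne\lambda_i]\le20\Pr[s(x_i)\ne s(x_j)]$. Moreover, $L$ satisfies $\mathrm E_0(21)$.
\item For $k\le\min\{2,m-2\}$, $L$ satisfies $\mathrm M_k(\delta,4)$ with $\delta=\min\{(4/q)^{1/4},13/\sqrt m\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
On functions of a chamber of $L$, let $1-Q_i$ be the conditional expectation given all vertices except $x_i$. A residue of type $\{i,j\}$ is a $q$-regular induced subgraph of a generalized $m_{ij}$-gon of order $(q,q)$. The second eigenvalue of the polygon is $2\cos(\pi/m_{ij})\sqrt q$. By interlacing, the non-trivial angles between $Q_i$ and $Q_j$ have cosine at most $c_{ij}=2\cos(\pi/m_{ij})/\sqrt q$. Decomposing the two projections into blocks of dimension at most two gives
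\[
\langle Q_iF,Q_jF\rangle\ge-c_{ij}\|Q_iF\|\|Q_jF\|.
\]
The Coxeter form of an affine diagram is positive semidefinite. So $H=\sum Q_i$ satisfies $\|HF\|^2\ge\gamma\sum\|Q_iF\|^2=\gamma\langle HF,F\rangle$. The kernel of $H$ consists of the constants, hence
\begin{equation}\label{poin}
\gamma\Var F\le\sum_i\|Q_iF\|^2.
\end{equation}
This extends to Hilbert space valued $F$. Note that $Q_j$ annihilates functions of $x_i$ when $j\ne i$.

(i) Let $F$ be the unit vector indexed by $s(x_i)$. Then $\Var F\ge\Pr[s(x_i)\ne\lambda_i]$ and $\|Q_iF\|^2\le2\Pr[s(x_i)\ne s(x_j)]$. This proves the first claim. It follows that $\Pr[s(x_j)\ne\lambda_i]\le21\Pr[s(x_i)\ne s(x_j)]$. Averaging over $j$ and choosing the best $i$ gives $\mathrm E_0(21)$.

(ii) For $F=a(x_i)$ and $i\notin T$ we have $\|Q_iF\|^2\le\Var F-\Var\E[F\mid x_T]$. By \eqref{poin}, the correlation of $a(x_i)$ and $b(x_T)$ is at most $\sqrt{1-\gamma}=(4/q)^{1/4}$. For $F=\sum_{i\notin T}a(x_i)$, inequality \eqref{poin} gives $\Var F\le m\|a\|^2/\gamma$. So the covariance of $a(x_i)$ and $b(x_T)$, averaged over $T$ and $i\notin T$, is at most
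\[
\frac{\sqrt{m/\gamma}}{m-k-1}\|a\|\|b\|\le\frac{13}{\sqrt m}\|a\|\|b\|.
\]
In both estimates, the products of the means average to at most $4\,\E a\,\E b$.
\end{proof}

\subsection{Flag complexes over truncated polynomial rings}\label{rings}

Let $\OO=K[[\pi]]$, $F=K((\pi))$ and $A=\OO/\pi^R\OO$, where $R\geq1$. Let $\bL$ be a split reductive $K$-group of semisimple rank $m\ge2$, with Borel subgroup $\bB$. Let $\Sigma_{\bL}(A)$ be the complex whose simplices are the cosets in $\bL(A)$ of the proper standard parabolic subgroups $\bP(A)$. For $R=1$ it is the building of $\bL(K)$.

Let $\mathcal T$ be the spherical building of $\bL(F)$. Since $\bL(F)/\bP(F)=\bL(\OO)/\bP(\OO)$, the complex $\Sigma_{\bL}(A)$ is the quotient of $\mathcal T$ by the congruence subgroup $\bL_R=\ker(\bL(\OO)\to\bL(A))$.

\begin{lemma}\label{cones}
There is a constant $C$, depending only on $m$, such that $\Sigma_{\bL}(A)$ satisfies $\mathrm E_0(C)$ and, if $m\ge3$, also $\mathrm E_1(C,0)$.
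\end{lemma}

\begin{proof}
This is the cone method; see \cite{LMM,KO}. All bounds below depend only on $m$. The building $\mathcal T$ has bounded diameter, and so does its quotient.

Let $m\ge3$. Join a base chamber of $\mathcal T$ to each vertex by a path along a minimal gallery. For an edge $uv$, the two paths lie in any apartment containing $uv$ and the base chamber. That apartment is a simply connected sphere of bounded size. Hence closed paths of bounded length in $\mathcal T$ have bounded area.

The same is true in the quotient. A closed path lifts to a path from some vertex $v$ to $gv$, with $g\in\bL_R$. We may assume that $v$ lies in the standard chamber. By the Iwahori decomposition, we may take $g$ in the opposite unipotent subgroup. Let $P$ be a bounded path from $v$ to a vertex of the opposite chamber, which $g$ fixes. Then $(gP)P^{-1}$ closes up the lift, and its image in the quotient only backtracks.

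Now fix a vertex $v_0$ of the quotient, bounded paths $P_u$ from each $u$ to $v_0$, and bounded fillings of the loops formed by $P_u$, $uv$ and $P_v$. For $g\in\bL(A)$, let $s_g(gu)$ be the product of $\phi$ along $gP_u$. Then $\phi=ds_g$ on $g(uv)$ unless the translated filling contains a violated triangle. A random translate of a triangle is uniform among the triangles of its type. So it is violated with probability at most $\binom m3\|d\phi\|$. Averaging over $g$ proves $\mathrm E_1(C,0)$. Translating the paths $P_u$ proves $\mathrm E_0(C)$ in the same way, for all $m\geq2$.
\end{proof}

The spectral gap of these complexes does not improve with $R$. What we need is that the mixing of small sets does not deteriorate.

\begin{lemma}\label{sse}
Given $\bL$, $K$ and $\delta>0$, there is $M$ such that \eqref{mix} holds for $(x_i,x_T)$ in $\Sigma_{\bL}(A)$, for all $R$ and all $i\notin T$.
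\end{lemma}

\begin{proof}
Lift $a$ and $b$ to $\bL(\OO)$. They are right invariant under $\bP_i(\OO)$ and $\bP_T(\OO)$, the stabilizers of the standard faces of types $i$ and $T$. Let $\Pi,\Pi'$ be the orthogonal projections onto the corresponding invariant functions. Let $r$ be the length of the longest element of the Weyl group. Then $(\Pi\Pi')^r$ is convolution with the law $\nu$ of $g_1\cdots g_{2r}$, where the $g_j$ are independent and Haar distributed, alternately in the two subgroups.

Let $c_0$ be the standard chamber of $\mathcal T$. The chamber $g_1\cdots g_jc_0$ is random in a residue of the preceding chamber. Almost surely it is as far from $c_0$ as that residue allows, because the other chambers of the residue form a proper subvariety. Every simple reflection belongs to one of the two parabolic subgroups. So the distance from $c_0$ increases in every round until it is maximal, and $g_1\cdots g_{2r}c_0$ is almost surely opposite $c_0$.

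The $\bB(\OO)$-orbits of chambers opposite $c_0$ are open. Thus the bi-$\bB(\OO)$-invariant measure $\nu$ is carried by countably many open double cosets, and it has a density in $L^1(\bL(\OO))$. Choose $k$ so that this density is within $\delta^{2r}$, in $L^1$, of an $\bL_k$-invariant function. On the orthogonal complement of the $\bL_k$-invariant functions,
\[
\|\Pi\Pi'\|^{2r}=\|(\Pi\Pi'\Pi)^r\|\le\|(\Pi\Pi')^r\|\le\delta^{2r}.
\]
So the components of $a$ and $b$ in this complement contribute at most $\delta\|a\|\|b\|$. Since $a\ge0$, its $\bL_k$-average is at most $[\bL(\OO):\bL_k]\,\E a$ everywhere. We may take $M=[\bL(\OO):\bL_k]$, which does not depend on $R$.
\end{proof}

\subsection{Opposite complexes}

In this subsection $L$ is the link of a vertex in a KMS complex associated with $(\Phi,K)$. It is an opposite complex with $n\ge3$ types.

\begin{proposition}\label{largeq}
There is $C=C(n)$ such that $L$ satisfies $\mathrm E_1(C,C/q)$.
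\end{proposition}

\begin{proof}
By the Bruhat decomposition, $L$ contains all but a fraction $|W|/q$ of the chambers of its building, where $W$ is the Weyl group. We may assume $|W|/q\le1/2$. Extend $\phi$ arbitrarily to the building. The violated triangles then have weight at most $\|d\phi\|+|W|/q$. Apply Lemma \ref{cones} with $R=1$ and restrict to $L$, which at most doubles distances.
\end{proof}

The next proof uses the colour restriction method of \cite{DD}. Its cones are built from subspaces of small dimension, as in \cite{DD,DDL}.

\begin{proposition}\label{largen}
There is an absolute constant $C$ such that $L$ satisfies $\mathrm E_1(C,o(1))$ as $n\to\infty$, uniformly in $q\ge5$.
\end{proposition}

\begin{proof}
For large $n$, the diagram of $L$ has a classical component of rank $m\ge n/2$. Let $V$ be its natural module, with a standard basis $e_1,e_2,\dots$. In types $B,C,D$ this is a hyperbolic basis, with $e_{-j}$ dual to $e_j$. In type $A$ we regard all forms as zero. Let $p_d\colon V\to K^d$ be the projection to the coordinates $1,\dots,d$. For $d\le m-2$, the vertices of type $d$ are the totally singular $d$-spaces on which $p_d$ is bijective, and incidence is inclusion \cite{Abr}.

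Choose types
\[
d_1\in[m/40,m/20],\qquad d_2\in[m/2,3m/5],\qquad d_3\in[7m/10,4m/5].
\]
The letters $x,y,z$ denote vertices of these three types, respectively. Let $\epsilon_{ijk}$ be the fraction of violated triangles of type $\{i,j,k\}$ for a cochain $\phi$, and put $\epsilon=\epsilon_{d_1d_2d_3}$.

\emph{Step 1: frames.} We use the following observation.
\begin{itemize}
\item[($*$)] If $p_{d_2}$ is injective on a subspace $Z\le V$ and $a\notin p_{d_2}(Z)$, then some singular vector $v\in Z^\perp$ has $p_{d_2}(v)=a$.
\end{itemize}
To see this, take any $v_0$ above $a$ and add a vector $e\in\langle e_{-1},\dots,e_{-d_2}\rangle$. The functional $\langle\cdot,e\rangle$ can be prescribed freely on $Z\oplus Kv_0$. Prescribe it to cancel $\langle\cdot,v_0\rangle$ on $Z$ and, in the orthogonal case, the value of the quadratic form at $v_0$. In type $A$ no correction is needed.

For a vertex $x$, the space $p_{d_2}(x)$ is the graph of a linear map $S_x\colon K^{d_1}\to K^{d_2-d_1}$, its \emph{slope}. Call $(x_1,\dots,x_k)$ \emph{free} if $p_{d_2}$ is injective on $\bigoplus x_j$. Equivalently, $(S_{x_2}-S_{x_1},\dots,S_{x_k}-S_{x_1})$ is injective on $(K^{d_1})^{k-1}$. If $k\le6$, the first slope is arbitrary, and the others are independent and uniform, then freeness fails with probability at most $q^{6d_1-d_2}=o(1)$. A \emph{$k$-frame} is a free $k$-tuple of pairwise orthogonal vertices. By ($*$), every frame lies in a flag $y\subset z$.

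Let $P$ be the group of isometries preserving $\ker p_{d_1}$, $\ker p_{d_2}$ and $\ker p_{d_3}$. It is transitive on the flags $y\subset z$. The stabilizer of the standard flag can translate all slopes simultaneously and can act on them by $\mathrm{GL}_{d_2-d_1}(K)$. So $P$ is transitive on the tuples consisting of a $k$-frame and a flag containing it. We give such tuples the uniform distribution. All their marginals are then uniform.

\emph{Step 2: a cochain on frames.} Fix a $2$-frame $(x,x')$. Label each vertex $u$ of type $d_2$ or $d_3$ containing $x+x'$ by $\phi(x,u)\phi(u,x')$. The labels of $y\subset z$ agree if neither $xyz$ nor $x'yz$ is violated. An element of $P$ carries $x+x'$ to $\langle e_1,\dots,e_{2d_1}\rangle$, which is a vertex of $L$. So Lemma \ref{spec}(i) applies to these labels.

Let $\omega(x,x')=\omega(x',x)^{-1}$ be a most likely label of $y$. Then
\begin{equation}\label{om}
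\Pr[\omega(x,x')\ne\phi(x,y)\phi(y,x')]\le40\epsilon.
\end{equation}
Using a common $y$, we see that $\omega$ violates at most a fraction $120\epsilon$ of the $3$-frames.

\emph{Step 3: cones.} Fix $x_0$. For each $x$ choose an independent uniform slope. Whenever it is free together with the slopes of $x_0$ and $x$, use ($*$) repeatedly to find a vertex $\hat x$ with this slope, orthogonal to $x_0$ and $x$. The slopes of a random $2$-frame form a uniform free pair. So the choices can be fixed in such a way that $(x_0,\hat x,x,x',\hat x')$ is defined and free for all but $o(1)$ of the $2$-frames $(x,x')$.

For such a frame, ($*$) gives a sixth vertex which is orthogonal to these five and free with them. Thus the pentagon $(x_0,\hat x,x,x',\hat x')$ is filled by five $3$-frames. For a random $g\in P$ put $s(gx)=\omega(gx,g\hat x)\omega(g\hat x,gx_0)$, and put $s(gx)=1$ if $\hat x$ is undefined. The translate of each of the five $3$-frames is uniform. So for some $g$ we have $\omega=ds$ on all but $600\epsilon+o(1)$ of the $2$-frames.

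By \eqref{om}, $\phi(y,x)s(x)=\phi(y,x')s(x')$ except with probability $640\epsilon+o(1)$. Given $y$, the pair $(x,x')$ is within $o(1)$ of an independent pair in total variation. Let $s(y)$ be a most likely value of $\phi(y,x)s(x)$. After a gauge change, $\phi(x,y)=1$ on all but a fraction $\rho=640\epsilon+o(1)$ of the edges of type $\{d_1,d_2\}$.

\emph{Step 4: the other types.} Let $v$ be a vertex of $L$ of type $i\notin\{d_1,d_2\}$. In its link, $\phi(v,x)=\phi(v,y)$ whenever $\phi(x,y)=1$ and $vxy$ is not violated. By Lemma \ref{spec}(i), we can change the gauge at these vertices so that
\[
\Pr[\phi(v,x)\ne1]\le20(\rho+\epsilon_{id_1d_2}).
\]
For $v,v'$ of types $i,j\notin\{d_1,d_2\}$, a random triangle $vv'x$ now gives
\[
\Pr[\phi(v,v')\ne1]\le\epsilon_{ijd_1}+20(2\rho+\epsilon_{id_1d_2}+\epsilon_{jd_1d_2}).
\]
The edges meeting the types $d_1,d_2$ have weight $O(1/n)$. Averaging over $i,j$ therefore bounds $\dist(\phi,B^1)$. Finally, average this bound over $d_1,d_2,d_3$. Each ranges over a fixed positive proportion of the $n$ types, so every $\epsilon$-term has mean $O(\|d\phi\|)$.
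\end{proof}

\section{A fixed root system and field}\label{secfixed}

\begin{theorem}\label{fixed}
Fix $\Phi$ and $K$, with $n\ge3$ and $q\geq5$. The infimum of $h^1_{\cs}(X,\Lambda)$, over all groups $\Lambda$ and all KMS complexes $X$ associated with $(\Phi,K)$, is positive.
\end{theorem}

Put $\pi=1/t$, $\OO=K[[\pi]]$, $F=K((\pi))$ and $G=\bG(F)$. The group $\Gamma$ has finite index in $\bG(K[t])$, so it is a lattice in $G$. It therefore has property (T) \cite[Chapter 1]{BHV}.

\subsection{The dilated building}

Let $R\ge1$, and put $\varpi=\pi^R$, $\OO_0=K[[\varpi]]$, $F_0=K((\varpi))$ and $A=\OO/\varpi\OO$. Let $\mathcal A$ be the standard apartment in the building of $\bG(F_0)$. Let $c$ be its fundamental alcove, with vertices $o_i$, where $o_0$ is the origin. For a simplex $\sigma$ of $\mathcal A$, let $\mathcal G_\sigma$ be the parahoric group scheme over $\OO_0$, and let $\bL_\sigma$ be the reductive quotient of its special fibre. Set
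\[
H_\sigma=\mathcal G_\sigma(\OO)\le G.
\]
These are compact open subgroups, and $H_{o_0}=\bG(\OO)$. Bruhat--Tits theory \cite{BT,KaP} gives the following properties.

\begin{itemize}
\item[(B1)] $x_\alpha(z)\in H_\sigma$ if and only if $z\in\varpi^k\OO$ for some integer $k$ with $\alpha+k\ge0$ on $\sigma$.
\item[(B2)] The map $H_\sigma\to\bL_\sigma(A)$ is onto. For $\tau\supset\sigma$, the group $H_\tau$ is the preimage of $\bP_\tau(A)$, where $\bP_\tau\le\bL_\sigma$ is the corresponding parabolic subgroup.
\item[(B3)] $H_\sigma$ is generated by its root elements and the $\OO$-points of the standard torus.
\end{itemize}
Here (B1) describes the root subgroups of $\mathcal G_\sigma$. Surjectivity in (B2) follows from smoothness. The rest of (B2) holds because $\mathcal G_\tau$ is the dilatation of $\mathcal G_\sigma$ along the preimage of $\bP_\tau$, and $\OO$ is flat over $\OO_0$. For an alcove, (B3) holds because the big cell contains the special fibre. The general case follows from (B2), since $A$ is local.

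Let $\XX$ be the complex whose simplices of type $\sigma\subseteq c$ are the cosets in $G/H_\sigma$. By (B2), the link of such a simplex is $\Sigma_{\bL_\sigma}(A)$. The groups $\bL_\sigma$ do not depend on $R$. We do not need $\XX$ to be simply connected; the following lemma suffices.

\begin{lemma}\label{central}
The complex $\XX$ is connected, and every closed path in it is freely homotopic to all its $G$-translates.
\end{lemma}

\begin{proof}
Let $\hat G$ be the amalgam of the $H_\sigma$, $\sigma\subseteq c$, with structure maps $\iota_\sigma$. We show that $\hat G\to G$ is onto with central kernel. This suffices, since $\hat G$ then acts on the universal cover of $\XX$ and the kernel is the deck group \cite[II.12.20]{BH}.

The group $\bG(F_0)$ is the amalgam of the $\mathcal G_\sigma(\OO_0)$, so it maps to $\hat G$. Conjugating by the normalizer of the torus in $\bG(F_0)$ defines $\iota_\sigma\colon H_\sigma\to\hat G$ for every simplex $\sigma$ of $\mathcal A$. These maps are well defined, because an element of the normalizer which stabilizes $\sigma$ lies in $\mathcal G_\sigma(\OO_0)$. They are compatible with inclusions.

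By (B1), the simplices $\sigma$ with $x_\alpha(z)\in H_\sigma$ form a connected subcomplex. So $\hat x_\alpha(z)=\iota_\sigma(x_\alpha(z))$ does not depend on $\sigma$. The roots in any one Steinberg relation lie in a common positive system, so all its terms lie in a common $H_\sigma$. Hence the $\hat x_\alpha(z)$ define a homomorphism $\mathrm{St}(\Phi,F)\to\hat G$. It is onto by (B3), since $\bG(\OO)$ is generated by root elements. The composition $\mathrm{St}(\Phi,F)\to G$ is onto with central kernel \cite[\S\S6--7]{St}, and the claim follows.
\end{proof}

\begin{lemma}\label{dil}
There are $R$ and $\eta>0$ such that the conclusion of Theorem \ref{l2g} holds for $\XX$ and every lattice $N\le G$.
\end{lemma}

\begin{proof}
Let $\Pi_\sigma$ be the averaging operator over $H_\sigma$ on $L^2(N\backslash G)$, and write $\Pi_0=\Pi_{o_0}$. Let $\kappa_R$ be the supremum of the norms of $\Pi_0\Pi_\sigma$ on functions of mean zero, over all $N$ and all $\sigma\subset c$ with $o_0\notin\sigma$. We first show that $\kappa_R\to0$.

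The matrix coefficients of $\bG(\OO)$-fixed unit vectors of mean zero tend to zero at infinity, uniformly in the vectors and in $N$. We recall Howe's argument \cite{HT}, which works in every characteristic. By the Cartan decomposition, we may take $g$ in the torus. Since $n\ge3$, there are simple roots $\alpha,\beta$ spanning a system of type $A_2$. After conjugating by the Weyl group, $|\alpha(g)|$ is large when $g$ is large. The group $x_\beta(F)x_{\alpha+\beta}(F)\cong F^2$ has no invariant vectors of mean zero, by the Howe--Moore theorem \cite{HM}. So the spectral measure of a $\bG(\OO)$-fixed unit vector projects to the $\mathrm{SL}_2(\OO)$-invariant probability measure $\mu$ on $\mathbb P^1(F)$. The element $g$ maps the complement of a small disc $D_1$ into a small disc $D_2$. The matrix coefficient is therefore at most $\mu(D_1)^{1/2}+\mu(D_2)^{1/2}$.

If $o_0\notin\sigma\subset c$, then $\theta=1$ on $\sigma$, so $H_\sigma$ contains $x_\theta(\pi^{-R}\OO)$. Hence a Haar random $g\in H_\sigma$ lies in a given compact subset of $G$ with probability tending to zero as $R\to\infty$. Since $\Pi_0\Pi_\sigma\Pi_0$ is the average of $\Pi_0\,g\,\Pi_0$ over $H_\sigma$, we get $\kappa_R\to0$.

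Let $M'(\delta)\geq1$ be a non-increasing function which works in Lemma \ref{sse} for all the $\bL_\sigma$. Consider non-negative $N$-invariant functions $a(x_i)$ and $b(x_T)$, where $|T|=3$ and $i\notin T$. If $i=0$, then $\E[ab]\le\kappa_R\|a\|\|b\|+\E a\,\E b$. If $i\ne0$, apply Lemma \ref{sse} in the link of $x_0$, to the types $i$ and $T\setminus\{0\}$. This gives
\[
\E[ab]\le\delta\|a\|\|b\|+M'(\delta)\langle\Pi_0a,\Pi_0b\rangle
\le\bigl(\delta+M'(\delta)\kappa_R\bigr)\|a\|\|b\|+M'(\delta)\,\E a\,\E b.
\]
Take $C$ from Lemma \ref{cones}, put $M(\delta)=4M'(\delta/2)$, and let $\eta=\eta(C,M)$. None of these depends on $R$. If $R$ is so large that $M'(\eta/2)\kappa_R\le\eta/2$, then all the hypotheses of Theorem \ref{l2g} hold.
\end{proof}

\subsection{Returning to the KMS complex}

Fix $R$ as in Lemma \ref{dil}. For a KMS complex $X=N\backslash Y$, we regard cochains on $X$ as $N$-invariant cochains on $Y$. Below, $g$ is a uniformly random element of $N\backslash\Gamma$. A \emph{parallel section} of $\phi$ over a subgraph of $Y$ is a function $s$ with $s(u)=\phi(u,v)s(v)$ on its edges. Since $Y$ is simply connected, every finite connected graph $D\subset Y$ has a constant $C_D$, independent of $N$ and $\Lambda$, such that
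\begin{equation}\label{fill}
\Pr_g[\phi\text{ has no parallel section over }gD]\le C_D\|d\phi\|.
\end{equation}
Indeed, it suffices to fill a generating set of the loops of $D$.

\begin{proposition}\label{qual}
Let $\phi_k$ be $\Lambda_k$-valued cochains on KMS complexes $X_k=N_k\backslash Y$. If $\|d\phi_k\|\to0$, then $\dist(\phi_k,Z^1)\to0$.
\end{proposition}

\begin{proof}
Both $Y$ and $\XX$ are connected, and $\Gamma$ acts on them with finite stabilizers. By induction on the dimension, one orbit at a time, we choose the following finite connected graphs for simplices of dimension at most $2$. Each has at least one edge, depends $\Gamma$-equivariantly on the simplex, and contains the graphs of its faces.
\begin{itemize}
\item A graph $D(\sigma)\subset Y$ for each simplex $\sigma$ of $\XX$.
\item A graph $B(\tau)\subset\XX$ for each simplex $\tau$ of $Y$.
\item A graph $D'(\tau)\subset Y$ containing the $1$-skeleton of $\tau$ and $D(e)$ for all edges $e$ of $B(\tau)$.
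\end{itemize}
We drop the index $k$ and define a connection $\nabla$ on $\XX$. Let $\mathcal E_v$ be the torsor of parallel sections of $\phi$ over $D(v)$. If there are none, let it be a copy of $\Lambda$ with trivial action. When $\phi$ has parallel sections over $D(uv)$, define $\nabla_{uv}$ by extension and restriction. A triangle $\sigma$ is good if $\phi$ has parallel sections over $D(\sigma)$.

The weight of an $N$-invariant set $Z$ of simplices of a given dimension is
\[
\sum_{\Gamma\sigma}w(\Gamma\sigma)\Pr_g[g\sigma\in Z].
\]
The numbers $w(\Gamma\sigma)$ are positive, independent of $N$, and sum to $1$. By \eqref{fill} and dominated convergence, the error of $\nabla$ tends to zero. By Lemma \ref{dil}, there is a flat connection $\nabla'$ which agrees with $\nabla$ outside a set of edges whose weight tends to zero.

Call a simplex $\tau$ of $Y$ \emph{nice} if $\phi$ has parallel sections over $D'(\tau)$ and $\nabla'$ agrees with $\nabla$ on $B(\tau)$. Faces of nice simplices are nice. For each fixed $\tau$, the simplex $g\tau$ is nice with probability tending to $1$. For nice $\tau$, restriction identifies the parallel sections of $\phi$ over $D'(\tau)$ with those of $\nabla'$ over $B(\tau)$.

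There are finitely many $\Gamma$-orbits of triangles in $Y$, so for large $k$ each contains a nice triangle. As $\nabla'$ is flat, Lemma \ref{central} shows that $\nabla'$ has parallel sections over \emph{every} $B(\tau)$. Attach to each vertex $y$ of $Y$ the torsor of these sections over $B(y)$, and transport along an edge $yy'$ through $B(yy')$. This is a flat $N$-equivariant connection on $Y$.

Trivialize it at a nice vertex $y$ by evaluating the corresponding section of $\phi$ at $y$. At the other vertices choose any $N$-equivariant trivialization, which is possible since $N$ acts freely on $Y$. We obtain a cocycle on $X$ which equals $\phi$ on all nice edges.
\end{proof}

\subsection{Proof of Theorem \ref{fixed}}

\begin{proof}
Suppose that the theorem fails. Then there are cochains $\phi_k$ for which $\Delta_k=\dist(\phi_k,Z^1)>0$ and $\|d\phi_k\|=o(\Delta_k)$. By Proposition \ref{qual}, $\Delta_k\to0$. Let $\psi_k$ be a cocycle closest to $\phi_k$.

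Define a covering $\hat X_k$ of the $1$-skeleton of $X_k$, with fibre $\Lambda_k$, by joining $(v,\lambda)$ to $(u,\phi_k(u,v)\lambda\psi_k(v,u))$. Its vertices and edges inherit their weights from $X_k$. A section $s$ is parallel along $uv$ exactly when $\phi_k(u,v)=s(u)\psi_k(u,v)s(v)^{-1}$. So \emph{every section fails to be parallel on weight at least $\Delta_k$}, and the section $s\equiv1$ attains this bound. We will construct a better section.

\emph{A bounded kernel.} For a path $P$ in $Y$, let $b_k(P)$ be the probability that transport along $gP$ does not carry $1$ to $1$. Then $b_k(P)=O(\Delta_k)$ for fixed $P$. By \eqref{fill}, the covering is trivial over the translate of any fixed finite connected graph, except with probability $o(\Delta_k)$. So along a subsequence the limits
\[
b(y,y')=\lim_kb_k(P)/\Delta_k
\]
exist and depend only on the endpoints $y,y'$ of $P$.

In a trivial covering, the indicator that two points lie on different sheets is a pseudometric of negative type. Hence $b$ is a $\Gamma$-invariant pseudometric of negative type on the vertices of $Y$. By property (T), it is bounded on orbits \cite[Theorem 2.10.4]{BHV}. There are finitely many orbits, so $b<B$ for some constant $B\ge1$.

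\emph{Smoothing.} Let $T$ be the lazy random walk on $\hat X_k$, so that $0\le T\le1$. Let $\xi$ be the indicator of the section $s\equiv1$, and put $\xi_m=T^m\xi$. The number $p_m=1-\langle T^m\xi,\xi\rangle$ is the probability that transport along a stationary lazy walk of length $m$ does not carry $1$ to $1$. It is an average of finitely many $b_k(P)$, with coefficients independent of $k$. So for fixed $m$ and large $k$ we have $p_m,p_{2m}\le B\Delta_k$.

For $x\in[0,1]$ we have $(1-x^m)^2\le1-x^m$ and $2m(1-x)x^{2m}\le1-x^{2m}$. Therefore
\begin{equation}\label{smooth}
\|\xi_m-\xi\|^2\le B\Delta_k,\qquad\langle(1-T)\xi_m,\xi_m\rangle\le B\Delta_k/(2m).
\end{equation}

\emph{Rounding.} Choose $\vartheta$ uniformly in $[1/2,3/4]$ and let $S=\{\xi_m>\vartheta\}$. The function $\xi_m$ is non-negative and sums to $1$ on each fibre, so $S$ meets each fibre at most once.

An edge can lie in the boundary $\partial S$ only if $\xi$ changes along it or $|\xi_m-\xi|\ge1/4$ at one of its ends. By \eqref{smooth}, such edges have total weight $O(B\Delta_k)$. Each of them lies in $\partial S$ with probability at most $4$ times the change of $\xi_m$ along it. By Cauchy--Schwarz and \eqref{smooth}, some $\vartheta$ gives
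\[
w(\partial S)=O(B\Delta_k/\sqrt m),
\]
with an absolute implied constant.

Let $Z$ be the set of vertices of $X_k$ whose fibre misses $S$. By \eqref{smooth}, $w(Z)\le16B\Delta_k$, which is less than $1/2$ for large $k$. Every edge leaving $Z$ lifts to an edge of $\partial S$. So Lemma \ref{spec}(i) gives $w(Z)\le21\,w(\partial S)$. Extend $S$ arbitrarily to a section. It fails to be parallel on weight at most
\[
w(\partial S)+2w(Z)=O(B\Delta_k/\sqrt m).
\]
For $m$ large in terms of $B$, and then $k$ large, this is less than $\Delta_k$. This is a contradiction.
\end{proof}

\section{Cosystolic expansion with non-Abelian coefficients}\label{secend}

\begin{proof}[Proof of Theorem \ref{cos}]
We apply Theorem \ref{l2g} to $X$, with the finite group $\bar\Gamma$ in the role of $G$, the trivial lattice, and $M\equiv4$.

Let $C_0\ge21$ be a constant as in Proposition \ref{largen}, and put $\eta_0=\eta(C_0,4)$. By that proposition and Lemma \ref{spec}, there is an absolute $n_0$ such that the hypotheses hold for all $n\ge n_0$ and all $q\ge5$. In this range $h^1_{\cs}(X,\Lambda)\ge\eta_0$.

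Let $C_1\ge21$ be a constant that works in Proposition \ref{largeq} for all $3\le n<n_0$, and put $\eta_1=\eta(C_1,4)$. By that proposition and Lemma \ref{spec}, there is an absolute $q_0$ such that the hypotheses hold for these $n$ and all $q\ge q_0$. In this range $h^1_{\cs}(X,\Lambda)\ge\eta_1$.

Only finitely many pairs $(\Phi,K)$ remain, and Theorem \ref{fixed} gives a positive bound for each of them. Let $\varepsilon$ be the least of all these bounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{van}, $H^1(X,\Lambda)$ is trivial. Hence $h^1_{\cb}(X,\Lambda)=h^1_{\cs}(X,\Lambda)$, which is bounded below by Theorem \ref{cos}. Lemma \ref{spec}(i) gives $h^0_{\cb}(X,\Lambda)\ge1/21$.
\end{proof}

\end{document}
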